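\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\be}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Selection of maximizing measures]{Flatness and cycles of barriers select maximizing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a H\"older potential on a mixing subshift of finite type whose Aubry set has finitely many irreducible components of maximal entropy. We prove that, at low temperature, the equilibrium state is asymptotic to a mixture of local equilibrium states. The weights come from a finite matrix built on the local pressures and the Peierls barriers.

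For components which are not of finite type, flatness is then a criterion for selection. If all these components are of finite type, every ground state is a mixture of uniform averages along the cycles of barriers with least mean. This rule is optimal, and it gives convergence for an open and dense set of potentials with a prescribed Aubry set. It disproves a conjecture of Leplaideur, and we correct the phase diagram on which the conjecture was based.

We also obtain the exponential rate of convergence of the pressure for every H\"older potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $A$ be a H\"older potential on a mixing subshift of finite type, and let $\mu_\be$ be the equilibrium state of $\be A$. The accumulation points of $\mu_\be$ as $\be\to+\infty$ are the \emph{ground states}. They maximize the integral of $A$, and have maximal entropy among the measures which do so. When several measures have both properties, the selection problem asks which ones are ground states.

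For locally constant potentials $\mu_\be$ converges and the limit can be computed \cite{Br,L05,CGU,JP}. For Lipschitz potentials it may diverge \cite{CH,CRL}. Beyond the locally constant case, limits have been identified in special families: potentials with two maximizing fixed points \cite{BLL1,BLM,BGT}, and the family of Leplaideur \cite{L12}, which vanishes on $N$ disjoint full shifts. In this last family only the two shifts near which the potential is flattest keep some mass. Following a suggestion of Lopes, Leplaideur conjectured that the same holds for every H\"older potential whose Aubry set has finitely many irreducible components. On the other hand, by \cite{BLM} the values of the potential near the Aubry set do not always determine the limit.

The closest general results concern the pressure. Leplaideur and Mengue \cite{LM} proved that, if the Aubry set is of finite type, the pressure approaches its asymptote exponentially fast, at a rate given by a Max-Plus eigenvalue. For other Aubry sets, exponential lower bounds are proved in \cite{KQ,L25}.

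Here we study the measures themselves, under a hypothesis weaker than that of the conjecture. It turns out that the role of flatness depends on whether the components are of finite type.

\subsection{Settings}
\subsubsection{The shift and the potential}
Let $(X,\s)$ be the one-sided subshift on $D$ letters given by an aperiodic $0$--$1$ matrix. We set $d(x,y)=\theta^{\min\{k\ge0:\,x_k\ne y_k\}}$, with $\theta\in(0,1)$ such that $A$ is Lipschitz, and $\|f\|=\sup|f|+\Lip(f)$. Up to a constant and a Lipschitz coboundary, which do not affect $\mu_\be$, we can write
$$A=-B,\qquad B\ge0,\qquad \min_{\mu\ \s\text{-invariant}}\int B\,d\mu=0$$
(see \cite{BLL2}). We always exclude the trivial case $B\equiv0$.

Let $P=P(\be)$ be the pressure of $-\be B$, and $\CL f(x)=\sum_{\s z=x}e^{-\be B(z)}f(z)$. There are a function $H>0$ and a probability $\nu$ with $\CL H=e^PH$, $\CL^*\nu=e^P\nu$ and $\mu_\be=H\nu$. The measure $\mu_\be$ is ergodic, has full support and is continuous in $\be$. We refer to \cite{Bo} for this theory.

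\subsubsection{The Aubry set}
A \emph{segment} is a piece of orbit $(z,\s z,\dots,\s^kz)$ with $k\ge1$. Its \emph{cost} is $S_kB(z)=\sum_{l<k}B(\s^lz)$. The Ma\~n\'e potential and the Aubry set are
$$\CS(x,y)=\lim_{\eta\to0}\inf\{S_kB(z):\ k\ge1,\ d(z,x)<\eta,\ d(\s^kz,y)<\eta\},\qquad \Om=\{x:\CS(x,x)=0\}.$$
The function $\CS$ satisfies the triangle inequality, and $B=0$ on $\Om$. The classes of the relation $\CS(x,y)=\CS(y,x)=0$ on $\Om$ are compact and invariant. They are the irreducible \emph{components} \cite{GLT,BLL2}. The support of an ergodic maximizing measure lies in one component, since $B$ vanishes on it and it has a dense recurrent orbit.

Let $h$ be the topological entropy of $\Om$. A component is \emph{dominant} if its entropy is $h$. Except in Corollary \ref{cor-pressure}, we assume:
\begin{equation}\tag{F}
\text{there are only finitely many dominant components, }\Om_1,\dots,\Om_N.
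\end{equation}

\subsubsection{Local pressures and barriers}
Let $U_i$ be the union of the $n_0$-cylinders which meet $\Om_i$, where $n_0$ is so large that the $U_i$ are disjoint and different from $X$. The set $Y_i=\bigcap_{k\ge0}\s^{-k}U_i$ is an irreducible subshift of finite type (Lemma \ref{lem-barrier}). We denote by $P_i=P_i(\be)$ and $\mu_{i,\be}$ the pressure and the equilibrium state of $-\be B$ on $Y_i$. We have $P_i\ge h$, and $P_i$ measures flatness: it increases when $B$ decreases near $\Om_i$.

If $\Om_i$ is of finite type, we take $n_0$ so large that $Y_i=\Om_i$. Then $P_i=h$, and $\mu_{i,\be}$ is the measure of maximal entropy $\mu_i$ of $\Om_i$.

The \emph{barrier matrix} $c$ is defined by
$$c_{ij}=\lim_{\eta\to0}\inf\{S_kB(z):\ d(z,\Om_i)<\eta,\ d(\s^kz,\Om_j)<\eta,\ \s^lz\notin U_i\text{ for some }0\le l\le k\}.$$
For $i\ne j$ this is the Peierls barrier, and $c_{ii}$ is the cost of an excursion out of $U_i$. A \emph{cycle} is a list of $l\ge1$ distinct indices, read cyclically. We set
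$$\gamma=\min_{\text{cycles}}\frac{c_{i_1i_2}+\dots+c_{i_li_1}}{l},$$
and we shall see that $\gamma>0$. The cycles which attain the minimum are called \emph{critical}, and so are their vertices and edges. We define the polytope
$$\Pi(c)=\text{convex hull of }\Big\{\frac{\one_C}{|C|}:\ C\text{ critical cycle}\Big\}\subset\mathbb R^N,$$
where $\one_C$ is the indicator of the vertices of $C$. The matrices $(c_{ij}+v_j-v_i)$, $v\in\mathbb R^N$, are said to be \emph{equivalent} to $c$. They have the same cycle means.

\subsection{Results}
The first result reduces the selection between components to a finite matrix.

\begin{theorem}\label{th-matrix}
Assume \textup{(F)}. For large $\be$ there is a positive $N\times N$ matrix $K(\be)$ with the following properties.
\begin{enumerate}
\item $K_{ij}(\be)=e^{-\be c_{ij}+o(\be)}$ for all $i,j$.
\item $P(\be)$ is the Perron eigenvalue of $\diag(P_1(\be),\dots,P_N(\be))+K(\be)$.
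\item Let $\ell$ and $r$ be the left and right Perron vectors of this matrix, with $\sum_i\ell_ir_i=1$, and let $w_i(\be)=\ell_ir_i$. Then, in the weak* topology,
$$\mu_\be-\sum_{i=1}^Nw_i(\be)\,\mu_{i,\be}\longrightarrow0\qquad\text{as }\be\to+\infty.$$
\end{enumerate}
\end{theorem}

When the local pressures are far enough apart, flatness decides.

\begin{theorem}\label{th-flat}
Assume \textup{(F)}. In each of the following cases, no ground state charges $\Om_i$.
\begin{enumerate}
\item For some $\gamma'<\gamma$ and all large $\be$, $\max_jP_j(\be)-P_i(\be)\ge e^{-\gamma'\be}$.
\item $\Om_i$ is of finite type, and some other dominant component is not.
\item $\Om_i$ is not of finite type, and the potential is flatter elsewhere: there is a continuous injection $\iota:Y_i\to X$, commuting with $\s$, such that $B\circ\iota\le B$ on $Y_i$ and $B\circ\iota<B$ on $Y_i\setminus\Om_i$.
\end{enumerate}
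\end{theorem}

For instance, in a full shift take copies $\Om_1,\dots,\Om_N$, on disjoint alphabets, of a transitive subshift which is not of finite type. Let $B$ vanish only on these sets and be equal to $a_i\,d(\cdot,\Om_i)$ near $\Om_i$. If $a_1<a_i$ for all $i>1$, every ground state is carried by $\Om_1$, as Lopes predicted. For components of finite type the rule is different.

\begin{theorem}\label{th-cycles}
Assume \textup{(F)}, and that $\Om_1,\dots,\Om_N$ are of finite type.
\begin{enumerate}
\item The set of ground states is $\{\sum_iw_i\mu_i:\ w\in\Lambda\}$ for a non-empty compact connected set $\Lambda\subset\Pi(c)$. In particular, if there is only one critical cycle $C$, then
$$\lim_{\be\to+\infty}\mu_\be=\frac1{|C|}\sum_{i\in C}\mu_i.$$
\item Let $\Om\ne X$ be a finite disjoint union of irreducible subshifts of finite type. Let $\CC(\Om)$ be the set of Lipschitz functions $B\ge0$ with $B^{-1}(0)=\Om$, endowed with the Lipschitz norm. The critical cycle is unique on an open and dense subset of $\CC(\Om)$.
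\end{enumerate}
\end{theorem}

The barriers impose no other restriction. The two conditions on $c$ in the next statement hold for every barrier matrix.

\begin{theorem}\label{th-optimal}
Let $c$ be a real $N\times N$ matrix with $c_{ii}>0$ and $c_{ij}\le c_{ik}+c_{kj}$ for all $i,j,k$. Let $\Lambda\subset\Pi(c)$ be non-empty, compact and connected. There is a Lipschitz potential on a mixing subshift of finite type whose Aubry set is of finite type, whose barrier matrix is equivalent to $c$, and whose set of ground states is exactly $\{\sum_iw_i\mu_i:\ w\in\Lambda\}$.
\end{theorem}

We now turn to the family of \cite{L12}. There $X$ is the full shift on $\CA_1\sqcup\dots\sqcup\CA_N\sqcup\{u\}$, with $N\ge2$ and $\#\CA_j=p\ge2$, and $\Om_j=\CA_j^{\mathbb N}$. Given positive numbers $\alpha$ and $\alpha_b$, one sets
\begin{equation}\label{eq-family}
B(x)=\alpha_{x_0}\,d(x,\Om_j)\ \text{ if }x_0\in\CA_j,\qquad B(x)=\alpha\ \text{ if }x_0=u.
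\end{equation}
Each minimum $a_j=\min_{b\in\CA_j}\alpha_b$ is attained only once, and $a_1<a_2<a_j$ for $j\ge3$. The two flattest components are thus $\Om_1$ and $\Om_2$.

\begin{corollary}\label{cor-conj}
For every non-empty $I\subset\{1,\dots,N\}$, there is a Lipschitz function $B\ge0$ which vanishes exactly on $\bigcup_j\Om_j$, coincides with \eqref{eq-family} near this set, and satisfies $\mu_\be\to\frac1{|I|}\sum_{i\in I}\mu_i$.
\end{corollary}

The conjecture of \cite{L12} is therefore false. The steepest component can be selected alone, and any number of components can be selected together.

For \eqref{eq-family} itself, set $\Delta=\frac{a_2-a_1}2\frac\theta{1-\theta}$ and $\alpha_*=\min(\alpha,\theta a_2)$. Let $\kappa=2$ if $\alpha=\theta a_2$, and $\kappa=1$ otherwise. Define
$$\psi_j(t)=\frac1p\sum_{b\in\CA_j}e^{-(\alpha_b-a_j)t},\qquad R(\be)=\prod_{k\in\mathbb Z}\frac{\psi_1(\be\theta^k)}{\psi_2(\be\theta^k)}.$$
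The function $R$ is positive and continuous, and $R(\theta\be)=R(\be)$.

\begin{theorem}\label{th-family}
Let $B$ be given by \eqref{eq-family}.
\begin{enumerate}
\item If $\alpha_*<\Delta$, then $\mu_\be\to\mu_1$.
\item If $\alpha_*>\Delta$, then $\mu_\be\to\frac12(\mu_1+\mu_2)$.
\item If $\alpha_*=\Delta$, let $x=x(\be)$ be the positive root of $x^2=\frac\kappa p\sqrt{R(\be)}\,x+1$. Then
$$\mu_\be-\frac{x^2\mu_1+\mu_2}{x^2+1}\longrightarrow0,$$
so $\mu_\be$ converges if and only if $R$ is constant. If $p=2$ and the slopes in $\CA_j$ are $a_j$ and $a_j+\eta_j$, this happens if and only if $2$ or $\eta_1/\eta_2$ belongs to $\theta^{\mathbb Z}$.
\end{enumerate}
\end{theorem}

For example, $\mu_\be$ diverges for $N=p=2$, $\theta=\frac13$, $\alpha=1$ and slopes $\{1,2\}$, $\{5,7\}$.

Item (1) is in \cite[Theorem 2]{L12}. Items (2) and (3) disagree with that theorem, which states the weights $\frac1{1+p^2},\frac{p^2}{1+p^2}$ in case (2) and convergence in case (3). In the arXiv version of \cite{L12}, the formula for $\nu_\be(O_j)$ in Section 4.1 has an extra factor $e^{-P}$ (compare \eqref{eq-renewal} below). Also, the first lemma of its Section 3 replaces a sum by an integral, with an error which is bounded but need not converge.

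Our last result does not assume (F).

\begin{corollary}\label{cor-pressure}
The limit $\lim_{\be\to+\infty}\frac1\be\log(P(\be)-h)$ always exists. It is $-\gamma<0$ if the dominant components are finitely many and all of finite type. It is $0$ otherwise.
\end{corollary}

When the whole Aubry set is of finite type, this is \cite[Theorem 1]{LM}.

\subsection{Discussion of the hypothesis and of the method}
Hypothesis (F) allows arbitrary dynamics on the $\Om_i$, and infinitely many other components, which may accumulate on them. It holds whenever there are finitely many ergodic maximizing measures. We do not treat selection among infinitely many dominant components. Nor do we study $\mu_{i,\be}$ inside a component which is not of finite type, where divergence can occur \cite{CH}.

The matrix of Theorem \ref{th-matrix} is an analogue of the interaction matrix of Helffer and Sj\"ostrand for multiple wells \cite{HS}. We follow Freidlin and Wentzell \cite{FW} in counting transitions between nested neighborhoods. Tanaka \cite{Ta} reduced certain singular perturbations of transfer operators to finite matrices, and the link between Perron vectors and critical cycles comes from Max-Plus algebra \cite{ABG}. The difficulty here is that distortion grows with $\be$, while the weights require estimates up to a factor $1+o(1)$. The key point is that a long stay near $\Om_i$ has mean length asymptotic to $1/(P-P_i)$, whatever the subexponential factors in $K$ are.

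\subsection{Plan of the paper}
Section \ref{sec-barriers} gives the basic properties of the barriers. In Section \ref{sec-local} we show that each local system relaxes in subexponential time. Theorems \ref{th-matrix} to \ref{th-optimal} are proved in Sections \ref{sec-matrix} to \ref{sec-optimal}, and Corollary \ref{cor-conj} in Section \ref{sec-cycles}. The last two sections prove Theorem \ref{th-family} and Corollary \ref{cor-pressure}.

\section{Peierls barriers and first estimates}\label{sec-barriers}

Taking the words of length $n_0$ as new letters, we may assume that each $U_i$ is a union of $1$-cylinders.

\subsection{The barriers}
Set $C_0=\Lip(B)\frac{\theta}{1-\theta}$. If $x_0=x'_0$ and $\omega$ is a word of length $k$ with $\omega x\in X$, then
\begin{equation}\label{eq-distortion}
|S_kB(\omega x)-S_kB(\omega x')|\le C_0(1-\theta^k)\,d(x,x').
\end{equation}
We can thus move the end point of a segment inside its $n$-cylinder. The new segment visits the same $n$-cylinders, and the cost changes by at most $C_0\theta^n$. In particular, two segments can be glued when the first ends close to where the second starts.

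\begin{lemma}\label{lem-barrier}
\textup{(1)} The $c_{ij}$ are finite, $c_{ij}\le c_{ik}+c_{kj}$ and $c_{ii}>0$. Hence $\gamma>0$.

\textup{(2)} Let $x,y\in\Om_i$. There are arbitrarily long segments contained in $U_i$, of arbitrarily small cost, which start and end arbitrarily close to $x$ and $y$. Hence the transition graph on the letters of $U_i$ is irreducible.
\end{lemma}

\begin{proof}
Concatenate a long prefix of a point of $\Om_i$, a word of bounded length containing a letter outside $U_i$, and a point of $\Om_j$. By \eqref{eq-distortion} the cost is bounded, so $c_{ij}<\infty$. For the triangle inequality, glue a segment from $i$ to $k$, a segment of small cost joining two suitable points of $\Om_k$, and a segment from $k$ to $j$.

If $c_{ii}=0$, compactness gives $x,y\in\Om_i$ and $z\notin U_i$ with $\CS(x,z)=\CS(z,y)=0$. As $\CS(y,x)=0$, we get $z\in\Om_i$, which is absurd. A cycle through $i$ has total cost at least $c_{ii}$, so $\gamma>0$.

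For (2), follow the orbit of $x$ for a long time $k$, and then use $\CS(\s^kx,y)=0$. The resulting segments stay in $U_i$ because $c_{ii}>0$.
\end{proof}

We set $\eps_i=P-P_i$. Since $\mu_\be$ is the only equilibrium state and has full support, $0<\eps_i\le P\le\log D$.

\subsection{Smaller neighborhoods}\label{subsec-V}
Fix a small $\delta>0$. Let $V_i\subset U_i$ be the union of the $n$-cylinders which meet $\Om_i$, and $V=\bigcup_iV_i$. Here $n$ is any integer so large that $2C_0\theta^n\le\delta$ and that
\begin{equation}\label{eq-choice}
\text{every segment from $V_i$ to $V_j$ which leaves $U_i$ costs at least $c_{ij}-\delta$.}
\end{equation}
By Lemma \ref{lem-barrier} there is $L_0$ with the following property. For every $n$-cylinder $Z\subset V_i$ and every $x\in V_i$, some segment in $U_i$, of length at most $L_0$ and cost at most $\delta$, goes from $Z$ to $x$. We call it a \emph{link}.

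We write $a\preceq b$ if $a\le e^{C'\delta\be}b$ for all large $\be$, where $C'$ depends only on $N$. The threshold on $\be$ may depend on $\delta$ and $n$, but not on the points and test functions involved. We write $a\asymp b$ if $a\preceq b\preceq a$. Constants denoted by $C$ may depend on $\delta$ and $n$, but not on $\be$.

\begin{lemma}\label{lem-outside}
We have $\mu_\be(V)\to1$. Moreover, there are $\be_0,a>0$ such that for all $x$ and $k$,
$$\sum_{\s^kz=x,\ \ \s z,\dots,\s^{k-1}z\notin V}e^{-\be_0S_kB(z)}\le Ce^{(h-a)k}.$$
\end{lemma}

\begin{proof}
By ergodic decomposition, an invariant measure with $\int B=0$ and entropy at least $h$ is carried by $\bigcup_i\Om_i$. As $P\ge h$ and entropy is upper semicontinuous, this applies to ground states. Thus $\mu_\be(V)\to1$.

The pressure of $-\be_0(B+\one_V)$ is less than $h$ for some $\be_0$. Otherwise the corresponding equilibrium states would accumulate on a measure as above which gives no mass to $V$. Write this pressure as $h-a$. Up to the factor $e^{\be_0}$, the sum is bounded by the $k$-th iterate of the associated transfer operator applied to $1$.
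\end{proof}

\subsection{Circulations}
A \emph{circulation} is a non-negative $N\times N$ matrix $\pi$ with $\sum_j\pi_{ij}=\sum_j\pi_{ji}$ for every $i$. These sums form its \emph{marginal}. Subtracting cycles one at a time shows that $\pi$ is a non-negative combination of at most $N^2$ cycles.

For a non-negative matrix $M$, let $g(M)$ be the largest geometric mean of its entries along a cycle. If $M$ is positive, its spectral radius satisfies
\begin{equation}\label{eq-radius}
g(M)\le\rho(M)\le N\,g(M),
\end{equation}
as one sees by splitting into cycles the walks which contribute to $M^l$.

\begin{lemma}\label{lem-circulation}
Let $\ell,r$ be positive vectors such that $\pi_{ij}=\ell_iM_{ij}r_j$ is a circulation. Then its marginal is bounded by $N^2g(M)\max_i\ell_ir_i$.
\end{lemma}

\begin{proof}
Along some cycle, all the $\pi_{ij}$ are at least $N^{-2}$ times the largest coordinate of the marginal. Along this cycle, $\prod\pi_{ij}=\prod M_{ij}\prod\ell_ir_i$.
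\end{proof}

\section{Auxiliary local operators}\label{sec-local}

We fix $i$. For functions on $U_i$, set
$$\CL_if(x)=\sum_{\s z=x,\ z\in U_i}e^{-\be B(z)}f(z),\qquad x\in U_i.$$
Call $f\ge0$ \emph{regular} if $f(x)\le e^{C_0\be d(x,x')}f(x')$ whenever $x_0=x_0'$. By \eqref{eq-distortion}, if $f$ is regular then so is $x\mapsto e^{-\be S_kB(\omega x)}f(\omega x)$, for each word $\omega$ of length $k$. Hence $\CL$ and $\CL_i$ preserve regularity, and $H$ is regular.

The cone of regular functions on $U_i$ has a compact convex base, so Schauder's theorem gives a regular eigenfunction $H_i$ of $\CL_i$. It is positive by irreducibility. Restricting to $Y_i$ shows that the eigenvalue is $e^{P_i}$. Irreducibility and regularity then give $\sup H_i\le e^{C\be}\inf H_i$ for $\be\ge1$.

The operator $Qf=e^{-P_i}\CL_i(H_if)/H_i$ is the transition operator of a Markov chain on $U_i$, which preserves $\mu_{i,\be}$. In $k$ steps, this chain goes from $x$ to a preimage $z$, along a segment in $U_i$, with probability
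\begin{equation}\label{eq-chain}
e^{-kP_i-\be S_kB(z)}H_i(z)/H_i(x).
\end{equation}

\begin{lemma}\label{lem-harnack}
Let $x,y\in V_i$, and let $Z\subset V_i$ be an $n$-cylinder.
\begin{enumerate}
\item $H(x)\asymp H(y)$, $H_i(x)\asymp H_i(y)$ and $\nu(Z)\asymp\nu(V_i)$.
\item $Q^k\one_Z(x)\succeq1$ for some $k\le L_0$.
\item There is $L\le C\be$ such that $\overline Q=\frac1L\sum_{k<L}Q^k$ satisfies $\overline Q\one_Z\succeq1$ on all of $U_i$. In particular $\mu_{i,\be}(Z)\succeq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a link from a point $z$ in the $n$-cylinder of $y$ to $x$. Then $H(x)\ge D^{-L_0}e^{-\delta\be}H(z)\succeq H(y)$, and likewise for $H_i$. Summing $\nu(Z)=e^{-kP}\int\CL^k\one_Z\,d\nu$ over $1\le k\le L_0$ gives $L_0\,\nu(Z)\ge D^{-L_0}e^{-\delta\be}\nu(V_i)$. This proves (1). Item (2) follows from (1) and from \eqref{eq-chain} applied to a link.

By \eqref{eq-chain}, Lemma \ref{lem-outside} and $P_i\ge h$, the chain started anywhere in $U_i$ avoids $V_i$ during $k$ steps with probability at most $Ce^{C\be-ak}$. So it reaches $V_i$ in time $O(\be)$ with probability at least $\frac12$. Then (2) gives (3).
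\end{proof}

We set $G=\sum_{k\ge0}e^{-k\eps_i}Q^k$ and $T=(1-e^{-\eps_i})^{-1}$. Note that $1/\eps_i\le T\le1+1/\eps_i$, so $T\asymp1/\eps_i$.

\begin{proposition}\label{prop-resolvent}
For every Lipschitz $f$ on $U_i$, $\ \sup|Gf-T\mu_{i,\be}(f)|\preceq\|f\|$.
\end{proposition}

\begin{proof}
If $x_0=x'_0$, the probabilities \eqref{eq-chain} of adding a given word to $x$ and to $x'$ have ratio at most $e^{2C_0\be d(x,x')}$. Therefore, for Lipschitz $\varphi$,
\begin{equation}\label{eq-coupling}
|Q^k\varphi(x)-Q^k\varphi(x')|\le\big(1-e^{-2C_0\be d(x,x')}\big)\osc\varphi+\theta^kd(x,x')\Lip\varphi .
\end{equation}
In particular $\Lip(Q^k\varphi)\le\theta^k\Lip\varphi+C\be\osc\varphi$ for $\be\ge1$.

Let $u=u_m=\sum_{k<m}(Q^kf-\mu_{i,\be}(f))$. Then $u-Qu=f-Q^mf$ has supremum at most $2\|f\|$ and Lipschitz constant at most $C\be\|f\|$. Thus $\Lip u\le\theta\Lip u+C\be(\osc u+\|f\|)$, which gives
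$$\Lip u\le C\be(\osc u+\|f\|).$$
Fix an $n$-cylinder $Z\subset V_i$, and let $\eta=\inf\overline Q\one_Z\succeq1$. By \eqref{eq-coupling}, the oscillation of $Q^ku$ on $Z$ is at most $(1-e^{-\delta\be})\osc u+\theta^k\Lip u$. Hence
$$\osc(\overline QQ^ku)\le(1-\eta e^{-\delta\be})\osc u+\theta^k\Lip u.$$
On the other hand, $\sup|u-\overline QQ^ku|\le2(k+L)\|f\|$. With $k=\lceil\be^2\rceil$ we get
$$\eta e^{-\delta\be}\osc u\le C\be\,\theta^{\be^2}(\osc u+\|f\|)+C\be^2\|f\|.$$
So $\osc u\preceq\|f\|$. As $\mu_{i,\be}(u)=0$, we have $\sup|u_m|\preceq\|f\|$, uniformly in $m$. Finally, summation by parts gives
$$Gf-T\mu_{i,\be}(f)=\sum_{m\ge1}\big(e^{-(m-1)\eps_i}-e^{-m\eps_i}\big)u_m,$$
which is a convex combination of the $u_m$.
\end{proof}

\section{Proof of Theorem \ref{th-matrix}: the interaction matrix}\label{sec-matrix}

\subsection{Visits to a component}
Let $(x^t)_{t\in\mathbb Z}$ be the stationary process with $x^{t+1}=\s x^t$ and law $\mu_\be$ at each time. Read backwards it is a Markov chain, which goes from $x$ to $z\in\s^{-k}x$ with probability $e^{-kP-\be S_kB(z)}H(z)/H(x)$.

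Consider a maximal interval of times spent in $U_i$ during which $V_i$ is met. Its part from the first to the last time in $V_i$ is called a \emph{visit to $i$}. Almost surely the visits are finite and disjoint, and they cover all the times spent in $V$. We define:
\begin{itemize}
\item $\phi_i>0$, the probability that a visit to $i$ starts at time $0$;
\item $\phi_{ij}$, the probability that a visit to $i$ ends at time $0$ and that the next visit is to $j$;
\item $m_i(f)$, the expectation of $f(x^0)$ on the event that $0$ belongs to a visit to $i$.
\end{itemize}
By the ergodic theorem, $(\phi_{ij})$ is a circulation with marginal $(\phi_i)$.

\begin{proposition}\label{prop-visits}
For every Lipschitz $f$,
$$\Big|m_i(f)-\frac{\phi_i}{\eps_i}\mu_{i,\be}(f)\Big|\preceq\phi_i\|f\|.\qquad\text{Moreover,}\quad\mu_\be(V_i)\asymp\frac{\phi_i}{\eps_i}.$$
\end{proposition}

\begin{proof}
Given $x^0=x$, a visit to $i$ starts at time $0$ with probability $E(x)/H(x)$, where
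$$E(x)=\one_{V_i}(x)\sum e^{-kP-\be S_kB(z)}H(z).$$
The sum is over the segments from some $z\notin U_i$ to $x$ whose interior points are in $U_i\setminus V_i$. The same words occur in it for all $x$ in a given $n$-cylinder. Hence, on each $n$-cylinder, $\chi=E/H_i$ satisfies $\chi(x)\le e^{2C_0\be d(x,x')}\chi(x')$.

Let $W_i$ be the set of points of $V_i$ whose orbit leaves $U_i$ before it returns to $V_i$. Let $\xi$ be the restriction of $H_i\nu$ to $W_i$. For $k,l\ge0$, the expectation of $f(x^0)$ on the event that $[-k,l]$ is a visit to $i$ is
$$e^{-(k+l)P}\int_{W_i}\CL_i^l(f\,\CL_i^kE)\,d\nu=e^{-(k+l)\eps_i}\,\xi\big(Q^l(f\,Q^k\chi)\big).$$
Summing, we get
\begin{equation}\label{eq-exact}
\phi_i=\xi(G\chi),\qquad m_i(f)=\xi\big(G(f\,G\chi)\big).
\end{equation}

On some $n$-cylinder $Z\subset V_i$ we have $\chi\ge e^{-\delta\be}\sup\chi>0$. So $\mu_{i,\be}(\chi)\asymp\sup\chi$, by Lemma \ref{lem-harnack}(3). Multiplying $\chi$ and $\xi$ by inverse constants, we may assume $\mu_{i,\be}(\chi)=1$. Then $\|\chi\|\preceq1$ and $\one_Z\preceq\chi\preceq\one_{V_i}$. Proposition \ref{prop-resolvent} gives
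$$G\chi=T+\zeta,\qquad\sup|\zeta|\preceq1.$$
We claim that $G\chi\asymp T$ on $V_i$. This is clear if $T\ge2\sup|\zeta|$. Otherwise $T\asymp1$, and $G\chi\succeq1$ on $V_i$ by Lemma \ref{lem-harnack}(2). The claim yields $\phi_i\asymp T\xi(1)$.

Now write
$$G(f\,G\chi)-T\mu_{i,\be}(f)\,G\chi=T\big(Gf-T\mu_{i,\be}(f)\big)+G(f\zeta)-T\mu_{i,\be}(f)\,\zeta.$$
Each term on the right has absolute value $\preceq T\|f\|$. Integrating against $\xi$ and using $|T-1/\eps_i|\le1$ proves the first assertion.

On $V_i$ we have $T\ge G\one_{V_i}\succeq G\chi\asymp T$. Hence \eqref{eq-exact} gives $\mu_\be(V_i)=m_i(\one_{V_i})\asymp T^2\xi(1)\asymp\phi_i/\eps_i$.
\end{proof}

\subsection{Transitions between components}
Set $\CE=\diag(\eps_1,\dots,\eps_N)$ and
$$r_i=\nu(V_i),\qquad\ell_i=\frac{\phi_i}{\eps_ir_i},\qquad J_{ij}=\frac{\phi_{ij}}{\ell_ir_j}.$$
Since $(\phi_{ij})$ is a circulation with marginal $(\phi_i)$,
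\begin{equation}\label{eq-J}
Jr=\CE r,\qquad\ell J=\ell\CE.
\end{equation}

\begin{lemma}\label{lem-J}
For all $i,j$ we have $J_{ij}\preceq e^{-\be c_{ij}}$, and $(J^l)_{ij}\succeq e^{-\be c_{ij}}$ for some $1\le l\le N$.
\end{lemma}

\begin{proof}
Call a segment from $V_i$ to $V_j$ \emph{direct} if it leaves $U_i$ and has no interior point in $V$. Then
$$\phi_{ij}=\int_{V_j}\sum e^{-kP-\be S_kB(z)}H(z)\,d\nu(x),$$
where the sum is over the direct segments from some $z\in V_i$ to $x$. By Lemma \ref{lem-harnack} and Proposition \ref{prop-visits}, $H(z)\asymp\mu_\be(V_i)/\nu(V_i)\asymp\ell_i$. So
\begin{equation}\label{eq-Jsum}
J_{ij}\asymp\frac1{\nu(V_j)}\int_{V_j}\sum e^{-kP-\be S_kB(z)}\,d\nu(x).
\end{equation}
By \eqref{eq-choice}, each term is at most $e^{-(\be-\be_0)(c_{ij}-\delta)}e^{-kh-\be_0S_kB(z)}$. Lemma \ref{lem-outside} gives the upper bound.

A fixed direct segment from $V_i$ to $V_j$, of cost $s$, remains direct when its end point moves in its $n$-cylinder. By \eqref{eq-Jsum} and Lemma \ref{lem-harnack}(1), it gives $J_{ij}\succeq e^{-\be s}$. Now take a segment from $V_i$ to $V_j$ which leaves $U_i$ and costs at most $c_{ij}+\delta$. Cut it at the times spent in $V$. A piece which is not direct starts and ends in the same $V_k$, so the direct pieces form a non-empty walk from $i$ to $j$. Erasing cycles, we keep between $1$ and $N$ pieces. Their total cost is at most $c_{ij}+\delta$, because $B\ge0$.
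\end{proof}

\subsection{End of the proof}
We define
$$K=\Big(\sum_{l\ge1}\be^{1-l}J^l\Big)(I-\CE/\be)=J\,(I-J/\be)^{-1}(I-\CE/\be).$$
Along a walk of length $l\ge1$ from $i$ to $j$, the entries of $c$ add up to at least $c_{ij}+\gamma\max(l-N,0)$. To see this, erase cycles until between $1$ and $N$ steps remain, and use the triangle inequality. By Lemma \ref{lem-J}, if $\delta$ is small enough, the series converges for large $\be$ and $K_{ij}\asymp e^{-\be c_{ij}}$.

By \eqref{eq-J}, $(I-\CE/\be)r=(I-J/\be)r$, so $Kr=Jr=\CE r$. Similarly $\ell'=\ell(I-\CE/\be)=\ell(I-J/\be)$ satisfies $\ell'K=\ell'\CE$. Thus $\ell'$ and $r$ are positive eigenvectors of $\diag(P_i)+K$ for the eigenvalue $P$, which is therefore the Perron eigenvalue. Moreover $\ell'_ir_i=(1+o(1))\phi_i/\eps_i$.

We have $\ell_ir_i\asymp\mu_\be(V_i)\le1$. Lemmas \ref{lem-circulation} and \ref{lem-J} then give $\phi_i\preceq e^{-\gamma\be}$. The measure $\mu_\be-\sum_im_i$ is non-negative, with mass at most $1-\mu_\be(V)\to0$. For small $\delta$, Proposition \ref{prop-visits} thus yields
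$$\Big|\mu_\be(f)-\sum_i\frac{\phi_i}{\eps_i}\mu_{i,\be}(f)\Big|\le o(1)\|f\|.$$
Taking $f=1$ shows that $\sum_i\ell'_ir_i\to1$. This proves items (2) and (3).

So far $|\frac1\be\log K_{ij}+c_{ij}|\le C'\delta$ for large $\be$, with $C'$ independent of $\delta$. For $\delta=1/k$, choose $\be_k$ beyond which this bound and item (2) hold, and the error in item (3) is at most $\|f\|/k$. We may assume that $\be_k$ increases to $+\infty$. Using $\delta=1/k$ on $[\be_k,\be_{k+1})$ gives item (1) as well. \qed

\section{Proof of Theorem \ref{th-flat}: selection by flatness}\label{sec-flat}

In the notation of Theorem \ref{th-matrix}, $(\ell_iK_{ij}r_j)$ is a circulation with marginal $(\eps_iw_i)$. Lemma \ref{lem-circulation} gives
\begin{equation}\label{eq-flat}
w_i(\be)\,\big(P(\be)-P_i(\be)\big)\le e^{-\gamma\be+o(\be)}.
\end{equation}
Since $P\ge\max_jP_j$ and $\mu_\be(U_i)-w_i\to0$, this settles case (1).

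If $\Om_j$ is not of finite type, it has arbitrarily long \emph{minimal forbidden words}. These are words $\omega=a\omega'b$, with $a,b$ letters, such that $a\omega'$ and $\omega'b$ occur in $\Om_j$ but $\omega$ does not. Such a word is admissible in $X$ as soon as $\omega'$ is not empty.

\begin{lemma}\label{lem-slow}
If some $\Om_j$ is not of finite type, then $P(\be)-h=e^{o(\be)}$.
\end{lemma}

\begin{proof}
Take a long minimal forbidden word $\omega=a\omega'b$ and a point $y\in\Om_j\cap[\omega'b]$. By Lemma \ref{lem-barrier}(2), arbitrarily long segments of arbitrarily small cost start arbitrarily close to $\Om_j$ and end in $[a\omega']$. Move their end point to $ay$, and add the step from $ay$ to $y$. This adds at most $C_1\theta^{|\omega|}$ to the cost, with $C_1$ independent of $\omega$.

For the choice $n_0=|\omega|$ these segments leave $U_j$, so $c_{jj}\le C_1\theta^{|\omega|}$. Theorem \ref{th-matrix} for this $n_0$ gives $P-h\ge K_{jj}\ge\exp(-C_1\theta^{|\omega|}\be+o(\be))$. We conclude since $|\omega|$ is arbitrarily large and $P\le\log D$.
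\end{proof}

In case (2) we have $P_i=h$, so the lemma and \eqref{eq-flat} give $w_i\to0$.

In case (3), fix $\delta$ and a minimal forbidden word $\omega=a\omega'b$ of $\Om_i$. We take it so long that $n=|\omega|-1$ is allowed in Subsection \ref{subsec-V} and that $B\le\delta$ on $V_i$. Both $[a\omega']$ and $[\omega'b]$ are $n$-cylinders of $V_i$. By Lemma \ref{lem-harnack},
$$\mu_{i,\be}([\omega])=\int_{[\omega'b]}e^{-P_i-\be B(ax)}\frac{H_i(ax)}{H_i(x)}\,d\mu_{i,\be}(x)\succeq1.$$
The function $B-B\circ\iota$ has a positive minimum on the compact set $Y_i\cap[\omega]$. The measure $\iota_*\mu_{i,\be}$ has the same entropy as $\mu_{i,\be}$, so the variational principle gives
$$P-P_i\ge\be\int(B-B\circ\iota)\,d\mu_{i,\be}\succeq1.$$
For small $\delta$, \eqref{eq-flat} gives $w_i\to0$. \qed

\section{Proof of Theorem \ref{th-cycles}: selection by cycles}\label{sec-cycles}

\subsection{The polytope}
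Here all the $P_i$ are equal to $h$. By Theorem \ref{th-matrix} and \eqref{eq-radius},
\begin{equation}\label{eq-rate}
P-h=\rho(K)=e^{-\gamma\be+o(\be)}.
\end{equation}
The circulation $\pi_{ij}(\be)=\ell_iK_{ij}r_j/\rho(K)$ has marginal $w(\be)$. Along a cycle, $\prod\pi_{ij}(\be)\le\prod(K_{ij}/\rho(K))$, and this tends to $0$ unless the cycle is critical. So an accumulation point of $\pi(\be)$ is a circulation of mass $1$ whose support contains only critical cycles. Its marginal belongs to $\Pi(c)$. The set of ground states is non-empty, compact and connected because $\be\mapsto\mu_\be$ is continuous. This proves item (1).

\subsection{Generic uniqueness of the critical cycle}\label{subsec-generic}
Let $B\in\CC(\Om)$. Its Aubry set is $\Om$, and the components are the given irreducible pieces. Indeed, a segment going from one piece to another must leave a fixed neighborhood of $\Om$, outside of which $B$ is bounded below.

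\emph{Openness.} Let $W$ be the union of the $n$-cylinders which miss $\Om$, where $n$ exceeds the length of the forbidden words defining $\Om$. If $x,\dots,\s^{k-1}x\notin W$, then $d(x,\Om)\le\theta^k$. Hence every segment satisfies
$$\sum_{l<k}d(\s^lz,\Om)\le\frac{1+S_k\one_W(z)}{1-\theta}\le C\big(1+S_kB(z)\big).$$
For $B'\in\CC(\Om)$ we have $|B'-B|\le\|B'-B\|\,d(\cdot,\Om)$, so $|S_kB'-S_kB|\le C\|B'-B\|(1+S_kB)$. The barrier matrix is thus continuous on $\CC(\Om)$, and uniqueness of the critical cycle is an open condition.

\emph{Density.} Let $\Gamma$ be a shortest critical cycle. If $(i,j)$ is an edge of $\Gamma$ and $k\notin\Gamma$, inserting $k$ in this edge gives a cycle of mean at least $\gamma$. So $c_{ik}+c_{kj}\ge c_{ij}+\gamma$. Take $\delta=\gamma/4$, and $n$ so large that $V_k\cap\Om=\Om_k$ for all $k$. By \eqref{eq-choice}, segments from $V_i$ to $V_j$ which cost less than $c_{ij}+\gamma/2$ avoid $V_k$. For $t>0$, set
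$$B_t=B+t\sum_{k\notin\Gamma}\one_{V_k\setminus\s^{-1}V_k}\in\CC(\Om).$$
Passing from $B$ to $B_t$ decreases no barrier and does not change the barriers along $\Gamma$. It increases $c_{kl}$ by at least $t$ when $k\notin\Gamma$. So a critical cycle for $B_t$ is critical for $B$ and has all its vertices in $\Gamma$.

Such a cycle is $\Gamma$. Otherwise one of its edges and an arc of $\Gamma$ would form a shorter cycle of critical edges. This cycle would be critical. Indeed, it can be subtracted from the sum of all critical cycles, which has mean $\gamma$, and the remainder splits into cycles of mean at least $\gamma$. Letting $t\to0$ proves item (2). \qed

\subsection{Proof of Corollary \ref{cor-conj}}
Let $\Gamma$ be a cycle with vertex set $I$. We define a function $B_0$ of the first two letters as follows.
\begin{itemize}
\item $B_0=0$ on $\CA_j\times\CA_j$, for every $j$.
\item If $|I|\ge2$, $B_0=1$ on $\CA_i\times\CA_j$ for the edges $(i,j)$ of $\Gamma$.
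\item If $I=\{i\}$, $B_0=\frac12$ on $\CA_i\times\{u\}$ and on $\{u\}\times\CA_i$.
\item $B_0=2$ on all other pairs.
\end{itemize}
Add $MB_0$ to \eqref{eq-family}. As $M\to+\infty$, the barriers are $M+O(1)$ on the edges of $\Gamma$, and at least $2M$ on the other edges. For large $M$, $\Gamma$ is the only critical cycle, and Theorem \ref{th-cycles} applies. \qed

\section{Proof of Theorem \ref{th-optimal}: prescribed ground states}\label{sec-optimal}

\subsection{Markov chains with prescribed limit}
For a positive matrix $M$, let $\st(M)$ be the unique probability vector $y$ such that $(y_iM_{ij})$ is a circulation. By the Markov chain tree formula \cite[Ch.~6, \S3]{FW}, $y_i$ is proportional to the sum, over the spanning trees directed towards $i$, of the products of the entries of $M$ along the tree. So $\st(M)$ is invariant under scaling. If the entries of $M$ are multiplied by $1+o(1)$, so are those of $\st(M)$.

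Given matrices $\bar c\ge0$ and $k>0$, we write $k[\be]=(k_{ij}e^{-\be\bar c_{ij}})$. The tree formula shows that $\Phi(k)=\lim_{\be\to+\infty}\st(k[\be])$ exists. It also shows that $\Phi(k)_i>0$ if and only if $i$ is the root of a tree of least $\bar c$-cost.

\begin{lemma}\label{lem-gauge}
There is $v\in\mathbb R^N$ such that $\bar c_{ij}=c_{ij}-\gamma+v_j-v_i$ is non-negative, has a zero in each row, and satisfies $\Phi(k)_i>0$ for every critical vertex $i$.
\end{lemma}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_q$ be the connected components of the union of the critical cycles. They are strongly connected. For $s\in\mathbb R^q$ with $\sum s_l=0$, let $M(s)$ be obtained from $(e^{-\be(c_{ij}-\gamma)})$ by multiplying the rows in $\Gamma_l$ by $e^{s_l}$. By \eqref{eq-radius}, $\rho(M(s))\ge e^{\max s_l}$ and $\rho(M(0))\le N$. Hence $\rho(M(s))$ has a minimum $\rho\in[1,N]$, attained at a point $s$ which is bounded independently of $\be$.

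At this point let $r$ be the right Perron vector, and let $y$ be the stationary vector of the stochastic matrix $p_{ij}=M_{ij}r_j/(\rho r_i)$. We have $\partial_{s_l}\log\rho=y(\Gamma_l)$, so all the $y(\Gamma_l)$ are equal. As $p_{ij}\le1$, the numbers $-\frac1\be\log(r_i/r_1)$ are bounded. Let $v_i$ be their limits along a subsequence. Along it $p_{ij}=e^{-\be\bar c_{ij}+o(\be)}$, so $\bar c\ge0$ and each row has a zero. The critical cycles are then those on which $\bar c$ vanishes.

Any limit of $(y_ip_{ij})$ is a circulation carried by the zeros of $\bar c$, hence by critical cycles. Thus $y(\Gamma_l)\to1/q$. Using $y_j\ge y_ip_{ij}$ along critical edges, we get $y_i=e^{o(\be)}$ for every critical $i$. By the tree formula, $i$ is the root of a tree of least cost.
\end{proof}

We fix this $\bar c$. A positive matrix $k$ is \emph{normalized} if $\sum_{j:\,\bar c_{ij}=0}k_{ij}=1$ for every $i$.

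\begin{lemma}\label{lem-sequence}
There are normalized rational matrices $k^{(m)}$, $m\ge1$, such that $k^{(m+1)}_{ij}/k^{(m)}_{ij}\to1$ and the set of accumulation points of $\Phi(k^{(m)})$ is $\Lambda$.
\end{lemma}

\begin{proof}
Fix a normalized $k^0$. Let $y^0(\be)=\st(k^0[\be])$ and $w^0=\Phi(k^0)$. The circulation $f^0_{ij}=y^0_i\,k^0[\be]_{ij}$ converges to a circulation $\pi^0$ carried by the zeros of $\bar c$, hence by the critical edges. With Lemma \ref{lem-gauge}, this shows that $w^0_i>0$ exactly for critical $i$. It also shows that, for critical $i$, every edge $(i,j)$ with $\bar c_{ij}=0$ is critical.

Let $\pi$ be a circulation of mass $1$ which is positive exactly on the critical edges, and let $w$ be its marginal. We define a normalized matrix $k=k(\pi)$, continuous in $\pi$, by
$$k_{ij}=\begin{cases}\pi_{ij}/w_i&\text{if the edge $(i,j)$ is critical,}\\ k^0_{ij}w^0_i/w_i&\text{if $i$ is critical and $(i,j)$ is not,}\\ k^0_{ij}&\text{if $i$ is not critical.}\end{cases}$$
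For large $\be$, $f=f^0-\pi^0+\pi$ is a positive circulation. Set $y_i=w_i$ for critical $i$, and $y_i=y^0_i(\be)$ otherwise. Then $f_{ij}/y_i\sim k[\be]_{ij}$, and $\st(f_{ij}/y_i)$ is proportional to $y$. Hence $\Phi(k(\pi))=w$.

Since $\Lambda$ is compact and connected, it contains a sequence $w^{(l)}$ with dense tails and $|w^{(l+1)}-w^{(l)}|\to0$. Each $w^{(l)}$ is the marginal of a circulation carried by the critical edges. Mix it, with weight $1/l$, with one fixed $\pi$ as above, and interpolate linearly. Applying $k(\cdot)$ gives a continuous path of normalized matrices whose image by $\Phi$ accumulates exactly on $\Lambda$. It remains to sample this path more and more finely, and to approximate by rational matrices.
\end{proof}

\subsection{The potential}
For each $i$ choose $\tau(i)$ with $\bar c_{i\tau(i)}=0$. We take an alphabet $\CA_i$ of three letters for each $i$. We also take an alphabet of two letters, called a \emph{corridor}, for each triple $(i,t,j)$ in which $t$ is one of the values taken by $\bar c$. All transitions inside one alphabet are allowed. The corridor $(i,t,j)$ is entered from $\CA_i$. It leads to $\CA_j$ if $t=\bar c_{ij}$, and to $\CA_{\tau(i)}$ otherwise. This defines a mixing subshift of finite type.

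To each finite word $\omega$ in a corridor we shall attach a number $b(\omega)\in(0,\theta^{|\omega|}]$. For infinite words, $b(\omega)=0$. If $x_0\in\CA_i$ is followed by a maximal word $\omega$ in the corridor $(i,t,j)$, we set
$$B(x)=\gamma+t+b(\omega).$$
Otherwise $B(x)=0$. This function is Lipschitz. Any loop which changes alphabet costs at least $\gamma$, so the components are the full shifts on the alphabets above. The dominant ones are the $\Om_i=\CA_i^{\mathbb N}$, and we take $n_0=1$. By the triangle inequality the barrier matrix is $(\gamma+\bar c_{ij})$, which is equivalent to $c$.

Let $q_m$ be a common denominator of the entries of $k^{(m)}$, and write $|k|=\sum_{i,j}k_{ij}$. Choose integers $n_m$ increasing so fast that, with $\lambda_m=q_m3^{-n_m}$,
$$2^{n_m}\ge q_m|k^{(m)}|,\qquad\sum_{l>m}\lambda_l|k^{(l)}|\le\frac{\lambda_m}m\min k^{(m)}.$$
In the corridor $(i,\bar c_{ij},j)$ we mark $q_mk^{(m)}_{ij}$ words of length $n_m$. For $t>0$, we mark further words of length $n_m$ in $(i,t,\tau(i))$, so that the corridors $(i,t,\cdot)$ contain $q_m|k^{(m)}|$ of them in total. For $t=0$ the total is $q_m$, because $k^{(m)}$ is normalized. We set $b(\omega)=b_m$ for the marked words of length $n_m$, with $b_m\le\theta^{n_m}$ chosen below, and $b(\omega)=\theta^{|\omega|}$ for the other words.

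\subsection{The ground states}
Let $Z_{ij}$ be the sum of $e^{-|\omega|P-\be(\gamma+t+b(\omega))}$ over the finite non-empty words $\omega$ of all the corridors from $\CA_i$ to $\CA_j$. By construction, $\sum_jZ_{ij}$ does not depend on $i$. Split the points of $U_i$ according to their first run in $\CA_i$ and the corridor word which follows. The relation $\CL^*\nu=e^P\nu$ gives
$$\nu(U_i)=\sum_{n\ge1}(3e^{-P})^n\sum_jZ_{ij}\,\nu(U_j).$$
By the Perron--Frobenius theorem the $\nu(U_i)$ are equal, and $\sum_jZ_{ij}=e^P/3-1$. In particular $0<P-\log3\le C_1e^{-\gamma\be}$, with $C_1$ independent of the $b_m$.

The same relation shows that, under $\nu$, the successive alphabets $\CA_i$ met by an orbit form a Markov chain with matrix proportional to $Z$. The lengths of the runs in these alphabets are independent and identically distributed. Since $\nu$ is equivalent to the ergodic measure $\mu_\be$, the law of large numbers shows that $(\mu_\be(U_i))_i$ is proportional to $\st(Z)$.

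Now
\begin{equation}\label{eq-Z}
0\le e^{\be(\gamma+\bar c_{ij})}Z_{ij}-\sum_{m\ge1}q_me^{-n_mP-\be b_m}k^{(m)}_{ij}\le\eta(\be),
\end{equation}
where $\eta(\be)\to0$ does not depend on the $b_m$. Indeed, the unmarked words of a corridor contribute at most $\sum_n(2/3)^ne^{-\be\theta^n}$. The marked words omitted from the sum lie in corridors with $t>0=\bar c_{ij}$, and each such corridor contributes at most $2e^{-\be t}$.

Suppose $b_1,\dots,b_{m-1}$ are chosen. Take $\be_m\ge\be_{m-1}+1$ such that, for $\be\ge\be_m$,
\begin{gather*}
\eta(\be)+\sum_{l<m}\lambda_l|k^{(l)}|e^{-\be b_l}\le\frac{\lambda_{m+1}}m\min k^{(m+1)},\\
n_{m+1}C_1e^{-\gamma\be}\le1,\qquad\big|\st(k^{(m)}[\be])-\Phi(k^{(m)})\big|\le\frac1m.
\end{gather*}
Then set $b_m=\min(\theta^{n_m},1/\be_m)$.

For $\be\in[\be_m,\be_{m+1}]$, the term of index $m+1$ in \eqref{eq-Z} is at least $e^{-2}\lambda_{m+1}k^{(m+1)}_{ij}$. Relative to it, the error and the sum of the terms of index other than $m$ and $m+1$ are $O(1/m)$. As $k^{(m+1)}_{ij}\sim k^{(m)}_{ij}$, the matrix $Z$ is proportional to $k^{(m)}[\be]$ up to factors $1+o(1)$. Hence $(\mu_\be(U_i))_i=\Phi(k^{(m)})+o(1)$, uniformly on this interval. Lemma \ref{lem-sequence} finishes the proof. \qed

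\section{Proof of Theorem \ref{th-family}: the phase diagram}\label{sec-family}

\subsection{The barriers}
Set $s=\frac\theta{1-\theta}$ and $n_0=1$. A run of length $n$ in $\CA_i$ has least cost $a_i(\theta+\dots+\theta^n)$. Hence
$$c_{ij}=a_is\quad(j\ne i),\qquad c_{ii}=a_is+\min\big(\alpha,\ \theta\min_{j\ne i}a_j\big).$$
The loop at $1$ has mean $a_1s+\alpha_*$. The cycle $(1,2)$ has mean $a_1s+\Delta$, and all other cycles have a mean larger than this. Items (1) and (2) follow from Theorem \ref{th-cycles}.

\subsection{The case $\alpha_*=\Delta$}
By Theorem \ref{th-cycles} we only have to find $\mu_\be(U_1)/\mu_\be(U_2)$. By \eqref{eq-rate}, $\eps=P-\log p=e^{-\gamma\be+o(\be)}$, with $\gamma=(a_1+a_2)s/2$. For $j\ge1$, set
$$t_{j,n}=\prod_{k=1}^ne^{-\be a_j\theta^k}\psi_j(\be\theta^k),\qquad F_j=\sum_{n\ge1}e^{-n\eps}t_{j,n},\qquad\widetilde F_j=\sum_{n\ge1}ne^{-n\eps}t_{j,n}.$$
The $F_j$ are the series used in \cite{L12}. Set also $U_0=[u]$ and $F_0=\sum_{n\ge1}e^{-n(P+\alpha\be)}$. Splitting $U_j$ according to the first run gives
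\begin{equation}\label{eq-renewal}
\nu(U_j)=F_j\,(1-\nu(U_j)),\qquad\text{hence}\qquad\frac1{1+F_1}=\sum_{j\ne1}\frac{F_j}{1+F_j}.
\end{equation}
Under $\nu$, the types of the successive runs form a Markov chain with transitions $\nu(U_j)/(1-\nu(U_i))$, $j\ne i$. Its stationary vector is proportional to $\nu(U_j)(1-\nu(U_j))$, and a run of type $j$ has mean length $\widetilde F_j/F_j$. By the law of large numbers,
\begin{equation}\label{eq-ratio}
\frac{\mu_\be(U_1)}{\mu_\be(U_2)}=\frac{\widetilde F_1\,(1+F_2)^2}{\widetilde F_2\,(1+F_1)^2}.
\end{equation}

The sequence $t_{j,n}$ decreases to $t_j=e^{-\be a_js}\Psi_j$, where $\Psi_j=\prod_{k\ge1}\psi_j(\be\theta^k)$. As $\max(1/p,e^{-Ct})\le\psi_j(t)\le1$, we have $\Psi_j=e^{O(\log\be)}$. As $\psi_j(t)\to1/p$ exponentially fast, $\Psi_1/\Psi_2\sim R(\be)$.

Uniformly in $n\ge\be$ we have $t_{j,n}\sim t_j$. Also $t_{j,1}\sim\frac1pe^{-\be\theta a_j}$, and $t_{j,n}\le t_{j,1}e^{-\be a_j\theta^2}$ for $n\ge2$. Since $\be\eps\to0$, we get
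$$F_j\sim\frac{t_j}\eps+\frac{e^{-\be\theta a_j}}p,\qquad\widetilde F_j\sim\frac{t_j}{\eps^2}+\frac{e^{-\be\theta a_j}}p,\qquad F_0\sim\frac{e^{-\alpha\be}}p.$$
Thus $F_1\sim t_1/\eps\to+\infty$, $F_2\to0$, and $F_j=o(F_2)$ for $j\ge3$. Moreover $\widetilde F_j\sim t_j/\eps^2$ for $j=1,2$, because $2\gamma>a_2s$.

Let $y=\eps/\sqrt{t_1t_2}$. The ratio \eqref{eq-ratio} is equivalent to $y^2$, and \eqref{eq-renewal} gives
$$\frac\eps{t_1}\sim\frac{t_2}\eps+\frac\kappa pe^{-\be\Delta}.$$
Multiplying by $\sqrt{t_1/t_2}\sim e^{\be\Delta}\sqrt{R(\be)}$, we obtain $y\sim\frac1y+\frac\kappa p\sqrt{R(\be)}$. Since $R$ is bounded, $y=x(\be)+o(1)$. This is the announced asymptotic formula. As $R(\theta\be)=R(\be)$, there is a limit if and only if $R$ is constant.

Finally, let $p=2$. The function $\log R(e^t)$ has period $|\log\theta|$. Up to the factor $|\log\theta|$, its non-constant Fourier coefficients are the values at $z=2\pi\mathrm i\,l/\log\theta$, $l\in\mathbb Z\setminus\{0\}$, of
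$$\int_0^{+\infty}\log\frac{1+e^{-\eta_1t}}{1+e^{-\eta_2t}}\;t^{z-1}\,dt=(\eta_1^{-z}-\eta_2^{-z})\,(1-2^{-z})\,\Gamma(z)\,\zeta(1+z).$$
This identity follows by expanding the logarithms when $\operatorname{Re}z>0$, and it extends analytically to $\operatorname{Re}z>-1$. The Gamma function has no zero, and the Riemann function $\zeta$ has no zero of real part $1$. So the coefficient of index $l$ vanishes if and only if $l\log2$ or $l\log(\eta_1/\eta_2)$ belongs to $\mathbb Z\log\theta$. This holds for every $l$ if and only if it holds for $l=1$. \qed

\section{Speed of convergence of the pressure: proof of Corollary \ref{cor-pressure}}

Under (F), the result is \eqref{eq-rate} or Lemma \ref{lem-slow}. Assume that there are infinitely many dominant components. Each one carries an ergodic measure of entropy $h$, and the supports of these measures are disjoint. Given $n$, two of these supports, $Z_1$ and $Z_2$, meet the same $n$-cylinder.

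Set $B'=\Lip(B)\,d(\cdot,Z_1\cup Z_2)$. Then $B'\ge B$, so the pressure $P'$ of $-\be B'$ is at most $P$. As in Subsection \ref{subsec-generic}, the components for $B'$ are $Z_1$ and $Z_2$, and both are dominant. Take a long segment in $Z_1$ which ends in the common cylinder, and move its end point to a point of $Z_2$. This shows that the barriers of $B'$ satisfy $c'_{12}\le C_0\theta^n$, and likewise $c'_{21}\le C_0\theta^n$. Theorem \ref{th-matrix} for $B'$ and \eqref{eq-radius} give
$$\log D\ \ge\ P-h\ \ge\ P'-h\ \ge\ e^{-C_0\theta^n\be+o(\be)}.$$
Since $n$ is arbitrary, $\frac1\be\log(P-h)\to0$. \qed

\end{document}
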